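# Frustrated lattice bosons near the Mott insulator at arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-$S$ easy-plane magnet that describes bosons on a square lattice with a rational flux per plaquette, just below the saturation field. For every rational flux and every $S$, including hard-core bosons, we prove an asymptotic formula for the ground-state energy in the thermodynamic limit through Lee–Huang–Yang order. The lattice enters only through the band curvature and one scattering length, which we find in closed form at full frustration. We also prove that the depletion, measured on the scale of the healing length, tends to zero as the Mott insulator is approached. The superfluid fraction on tori of that scale tends to the band curvature. No expansion in $1/S$ or in the interaction is used.

## I. Introduction

A synthetic magnetic field frustrates the motion of bosons in an optical lattice. At a flux $\alpha=p/q$ per plaquette the lowest band has $q$ degenerate minima, or valleys. Close to a Mott insulator the carriers are dilute holes, far outnumbered by the flux quanta, and it is not obvious that they condense.

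Đurić and Lee [1] mapped this problem to a spin-$S$ magnet in a Zeeman field $h$. They computed the leading quantum corrections in $1/S$ for $\alpha=0,1/4,1/3$ and $1/2$. The fractional depletion stayed finite at the saturation field $h_c$, and for $\alpha=1/4$ it grew as $h\to h_c$. This led them to suggest a noncondensed state near $h_c$ at small $S$. Powell *et al.* [2] developed the corresponding Bogoliubov theory at weak interaction.

Without frustration, the dilute two-dimensional gas is described by the theories of Schick and Popov [3,4], which have also been applied on the lattice [5]. Renormalization-group and ladder calculations suggest that the couplings between several species or valleys become equal at low density [6,7]. For a single species in the continuum, Lieb and Yngvason [8] proved the leading term of the energy and Fournais *et al.* [9] proved the next two. On the lattice, the leading term is known in three dimensions for positive hopping amplitudes [10]. Condensation in infinite volume has recently been announced for three-dimensional hard spheres [11]. These theorems do not cover complex hopping or degenerate minima.

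Here we treat the limit $h\to h_c$ at fixed $S$ and fixed rational $\alpha$. We set $JS=1$, where $J$ is the exchange constant, and write
$$\mu=h_c-h,\qquad \lambda=\ln(1/\mu),\qquad \xi=(D/\mu)^{1/2}.$$
Here $Dk^2$ is the dispersion at the band bottom and $\xi$ is the healing length. We prove three results, for every $S\ge\frac12$ and every rational $\alpha$.

*Energy.* As $\mu\to0^+$, the ground-state energy per site in the thermodynamic limit, measured from the polarized state, is
$$\Omega(\mu)=-\frac{\mu^2}{16\pi D}\left[\ln\frac{8D}{\mu a^2}-2\gamma-\frac12+o(1)\right].\tag{1}$$
The number $\gamma$ is Euler's constant, and $a$ is the two-hole scattering length defined in Eq. (11).

*Density matrix.* Let $\mathcal C(d)$ be the normalized hole density matrix at a separation $d\in q\mathbb Z^2$. For small $\mu$, all ground states satisfy, in the thermodynamic limit,
$$1-\mathcal C(d)\le C\,\frac{|d|^2}{\xi^2}\,\frac{\ln\lambda}{\lambda},\qquad \xi\le|d|\le\lambda\xi.\tag{2}$$

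*Superfluidity.* Take $n$ holes on a torus of side $L$, with $n\to\infty$ and $n=O(\ln L)$. A fixed boundary twist $\theta$ with $|\theta|<\pi$ costs the energy
$$E(\theta)-E(0)=\big[D|\theta|^2+o(1)\big]\,n/L^2.\tag{3}$$

The same results hold for the Bose–Hubbard model at low density with any repulsion $U\in(0,\infty]$. The proof reduces the frustrated lattice and the continuum gas to one effective Hamiltonian, which lets us use the theorem of Ref. [9].

Section II sets up the model. In Sec. III we show that the repulsion acts on every pair of valleys, and we define $a$. The effective Hamiltonian is derived in Sec. IV. Equations (1), (2) and (3) are proved in Secs. V, VI and VII, and Sec. VIII discusses what remains open.

## II. Model Hamiltonian

Let $p$ and $q$ be coprime and $\omega=e^{2\pi i\alpha}$. The hopping matrix in the Landau gauge is
$$(K\psi)(x,y)=\psi(x+1,y)+\psi(x-1,y)+\omega^{x}\psi(x,y+1)+\omega^{-x}\psi(x,y-1),$$
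and $h_c$ is the top of its spectrum. The number of holes is $N=\sum_r(S-S^z_r)$. Up to a constant, the Hamiltonian of Ref. [1] is $H-\mu N$ with
$$H=h_cN-\frac1{2S}\sum_{r,r'}K_{rr'}S_r^-S_{r'}^+ .\tag{4}$$
On a torus whose side $L$ is a multiple of $q$, let $L^2\Omega_L(\mu)$ be the lowest eigenvalue of $H-\mu N$. We put $\Omega=\lim_{L\to\infty}\Omega_L$. Constants $c,C>0$ may depend on $\alpha$, $S$ and $U$.

It is convenient to write each spin as a sum of $2S$ spins one-half. The holes then become hard-core bosons on $2S$ layers, with the one-body operator
$$t=h_c-K\otimes P,$$
where $P$ projects on the uniform combination of layers. The total spin $S'$ of each site is conserved, and Eq. (4) is the sector with $S'=S$ everywhere.

In all other sectors $H\ge h_c$. Indeed $t\ge h_c(1-P)$, and on a site with $n$ holes the second quantization of $1-P$ is
$$n-\frac{S^-S^+}{2S}=\frac{S(S+1)-S'(S'+1)+n^2-n}{2S},$$
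which is at least one if $S'<S$. We may therefore study bosons on one or several layers with an on-site repulsion $U\in(0,\infty]$.

We use a $q\times q$ unit cell. At crystal momentum $k$, the matrix $K$ is a direct sum of $q$ Harper matrices. By Chambers' relation [12], each has the characteristic polynomial $\mathcal P(E)-2\cos qk_x-2\cos qk_y$, with $\mathcal P$ independent of $k$. At $k=0$, the Perron–Frobenius theorem makes the top eigenvalue simple. Its eigenvector $u$ is positive, even and $q$-periodic, and obeys
$$u(x+1)+u(x-1)+2\cos(2\pi\alpha x)\,u(x)=h_c\,u(x).\tag{5}$$
Hence the lowest band of $t$ is $q$-fold degenerate, vanishes only at $k=0$, and equals $D|k|^2+O(|k|^4)$ with
$$D=q^2/\mathcal P'(h_c).\tag{6}$$
The other bands lie above some $c>0$, and $t\ge c|k|^2$ throughout the zone. The valleys are the zero modes $f_m(x,y)=\omega^{my}u(x+m)$, $m\in\mathbb Z_q$. We normalize them to unit mean square.

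## III. Two-hole scattering

In the continuum lowest Landau level, many pair states never feel a contact interaction, and the Laughlin state is built from them. We first show that no such pair state exists at the bottom of the lattice band. The argument adapts the matrix-positivity method of Lieb [13].

**Lemma 1.** *The $q(q+1)/2$ products $f_mf_{m'}$ with $m\le m'$ are linearly independent.*

*Proof.* Assume $q\ge2$. We may take $p$ odd, replacing it by $p+q$ if necessary. For $X,Y\in\frac12\mathbb Z/q\mathbb Z$, define the real symmetric matrix
$$W(X,Y)=u(X+Y)\,u(X-Y)\quad\text{if }X-Y\in\mathbb Z,$$
and $W(X,Y)=0$ otherwise. Products with different values of $m+m'$ modulo $q$ are orthogonal. For $m=j/2+Y$ and $m'=j/2-Y$ we have $f_mf_{m'}=\omega^{jy}W(x+j/2,Y)$. It therefore suffices to show that $W$ annihilates no nonzero even function of $Y$.

Let $A_1$ be the sum of the shifts by $\pm\frac12$, and let $A_2$ multiply by $2\cos2\pi\alpha X$. Applying Eq. (5) to both factors of $W$ gives
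$$\mathcal L(W):=A_1WA_1+A_2WA_2=2h_cW.\tag{7}$$
On matrices supported on $X-Y\in\mathbb Z$, the map $\mathcal L$ is symmetric and irreducible, with nonnegative off-diagonal elements. The entries of $W$ are positive there, so $W$ spans the top eigenspace of $\mathcal L$.

In an eigenbasis of $W$, with eigenvalues $w_i$,
$$\operatorname{Tr}W\mathcal L(W)=\sum_{i,j}w_iw_j\big[(A_1)_{ij}^2+(A_2)_{ij}^2\big].$$
This does not decrease when $W$ is replaced by $(W^2)^{1/2}$, which has the same norm and is supported on the same set. Thus $(W^2)^{1/2}=\pm W$. The trace of $W$ is positive, so $W\ge0$.

If $W\nu=0$, Eq. (7) now gives $WA_1\nu=WA_2\nu=0$. The even part of the kernel is therefore invariant under $A_1$ and $A_2$. On even functions $A_2$ has the eigenvalues $2\cos(\pi pj/q)$, $j=0,\dots,q$. These are distinct because $p$ is invertible modulo $2q$, and $A_1$ couples consecutive $j$. So the invariant subspace is zero or everything. The second case is excluded because $W$ does not annihilate the constant function. ∎

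Let $\mathcal K$ be the space of functions on the unit cell, with the cell average as inner product. Define $b:\mathrm{Sym}^2\mathbb C^q\to\mathcal K$ as the restriction of $e_m\otimes e_{m'}\mapsto f_mf_{m'}$. Lemma 1 says that $b$ is injective. For $z>0$, the pair propagator and the coupling matrix $g(z)$ are defined by
$$(G(z)\nu)(r)=\sum_{r'\in\mathbb Z^2}\langle r,r|(t_1+t_2+z)^{-1}|r',r'\rangle\,\nu(r'),\tag{8}$$
$$\langle\zeta,g(z)^{-1}\zeta\rangle=\min\big\{\langle\nu,(U^{-1}+G(z))\nu\rangle:\ b^\dagger\nu=\zeta\big\}.\tag{9}$$

In momentum space, $G(z)$ is an integral over the relative momentum. Its only divergent part as $z\to0$ is $bb^\dagger\int d^2k\,(2\pi)^{-2}(2Dk^2+z)^{-1}$. Hence $G(z)-bb^\dagger\ln(1/z)/8\pi D$ converges. The divergent term is constant on the set $b^\dagger\nu=\zeta$, and $G(z)\ge c$. It follows that
$$8\pi D\,g(z)^{-1}=\ln\frac{8De^{-2\gamma}}{z}-\mathsf A+o(1)\tag{10}$$
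for a Hermitian matrix $\mathsf A$ on $\mathrm{Sym}^2\mathbb C^q$. We define the scattering length by
$$\ln a^2=\min_{\varphi\in\mathbb C^q,\ |\varphi|=1}\langle\varphi\otimes\varphi,\mathsf A\,\varphi\otimes\varphi\rangle.\tag{11}$$
A minimizer specifies a vortex pattern $\sum_m\varphi_mf_m$.

With $2S$ layers, $\mathcal K$ carries a layer index, and by symmetry the minimizer in Eq. (9) does not depend on it. The state of two holes in a common layer, summed over layers, has two parts. One, of unit norm, has both holes in the range of $P$. The other, of squared norm $2S-1$, has both holes in flat bands of energy $h_c$. The spin model therefore has the same $\mathsf A$ as a single layer with
$$U^{-1}=(2S-1)/2h_c.\tag{12}$$

At $\alpha=\frac12$ the calculation can be completed. The horizontal and vertical parts of $K$ anticommute, so $K^2=4\cos^2k_x+4\cos^2k_y$, $h_c=2\sqrt2$ and $D=1/\sqrt2$. In
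$$e^{sK}=\cosh s|K|+(K_x+K_y)|K|^{-1}\sinh s|K|,$$
the three terms connect sites at displacements of different parity. The squared kernel $[e^{sK}(r,r')]^2$ is thus translation invariant, and $G$ is its Laplace transform at $2h_c+z$. By Parseval's identity, the functions $1$, $(-1)^x$ and $(-1)^y$ are eigenvectors of $G$ with eigenvalues $G_0$, $G_1$ and $G_1$, where
$$G_0=\int_0^\infty\! ds\,e^{-(2h_c+z)s}\langle\cosh2s|K|\rangle_k=\frac{h_c}{8\pi}\ln\frac{32}{h_cz}+o(1),\qquad G_1=\frac{G_0}{2}+\frac1{4h_c}+o(1).$$
We have used the standard zone average $\langle(z+4-2\cos k_x-2\cos k_y)^{-1}\rangle_k=\ln(32/z)/4\pi+o(1)$.

Since $u^2=1+(-1)^x/\sqrt2$, the map $b$ sends the orthonormal vectors $(e_0e_0+e_1e_1)/\sqrt2$, $(e_0e_0-e_1e_1)/\sqrt2$ and $(e_0e_1+e_1e_0)/\sqrt2$ to $\sqrt2$, $(-1)^x$ and $(-1)^y$. So $g^{-1}$ has a singlet $(U^{-1}+G_0)/2$ and a doublet $U^{-1}+G_1$. The doublet has the lower value of $\mathsf A$. It contains $\varphi\otimes\varphi$ exactly for the two chequerboard patterns $\varphi\propto e_0\pm ie_1$. Hence
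$$a^2=\tfrac12\exp\!\big(-2\gamma-\pi/2-4\sqrt2\,\pi/U\big),\qquad\alpha=\tfrac12.\tag{13}$$
At $\alpha=0$, Eqs. (8)–(11) give $a^2=\frac18e^{-2\gamma-8\pi/U}$, in agreement with Ref. [5].

## IV. Effective Hamiltonian

In this section we show that a limited number of holes on a torus sees the lattice only through $D$ and $g$.

For comparison we treat a continuum model at the same time. It has $q$ components, or one, with $t=-D\Delta$ and pair potential $v(r-r')\,\mathsf c$. Here $v\ge0$ is a fixed smooth radial function supported in the unit disc, with $\int v=1$. The matrix $\mathsf c>0$ acts on the components of the pair and commutes with exchange.

From now on we absorb the square root of the interaction into $b$ and $G$, so that $U^{-1}+G$ in Eq. (9) becomes $1+G$. In the continuum, $\mathcal K$ consists of exchange-symmetric functions of the relative position, and
$$b\zeta=(v\mathsf c)^{1/2}\zeta,\qquad G=(v\mathsf c)^{1/2}(-2D\Delta+z)^{-1}(v\mathsf c)^{1/2}.$$
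Since $G\ge0$, we have $g(z)\le b^\dagger b=\mathsf c$.

For $\mathsf c=1$, Eq. (10) holds with $\mathsf A=\ln a_0^2$, where $a_0$ is the usual scattering length. Indeed, the Green function is $[\ln(8De^{-2\gamma}/z)-\ln r^2]/8\pi D+o(1)$. With the constant term removed, the minimizer in Eq. (9) is $v^{1/2}\psi$. Here $\psi$ solves $(-2D\Delta+v)\psi=0$ and equals $\ln(r/a_0)/4\pi D$ outside the disc. The minimum is $-\ln a_0^2/8\pi D$.

The effective model lives on the unit torus, with momenta $k\in2\pi\mathbb Z^2+\theta$ for a twist $|\theta|<\pi$. Its states are the $q$-component wave functions of $n$ bosons with $T=D\sum_j|k_j|^2\le\Lambda$. Let $\delta_{ij}$ restrict a wave function to $r_i=r_j$. The result carries $n-1$ momenta, those of the pair and of the spectators. Let $\pi_\kappa$ keep the components in which all these momenta are at most $\kappa$ in modulus. We set
$$H_{\rm eff}(g)=T+\sum_{i<j}\delta_{ij}^\dagger\,\pi_\kappa\,g\,\delta_{ij},\tag{14}$$
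and call its lowest eigenvalue $E_{\rm eff}(n;g)$. Let $I$ be the isometry that replaces plane waves by Bloch waves of the lowest band on a torus of side $\ell$. We use a frame that is smooth in $k$ and equals $(f_m)$ at $k=0$.

**Lemma 2.** *There are exponents $K_1<K_2<K_3$ with the following property. Let $X$ be large, $\kappa=X^{K_1}$, $\Lambda=X^{K_2}$ and $X^{K_3}\le\ell\le e^X$. Let $n\le X$, and let $U\le X$ or $\mathsf c\le X$. Then both models satisfy, with $g=g(\Lambda/\ell^2)$,*
$$\big\|(\ell^2H+1)^{-1}-I\,(H_{\rm eff}(g)+1)^{-1}I^\dagger\big\|\le1/X.\tag{15}$$

*Proof.* We measure lengths in units of $\ell$ and energies in units of $\ell^{-2}$. The lattice spacing, or the range of the potential, is then $\epsilon=1/\ell$. The symbol $X^C$ denotes a power whose exponent does not depend on $K_1,K_2,K_3$.

Write $H=H_0+B^\dagger B$, where $B=(B_{ij})_{i<j}$ and $B_{ij}$ multiplies by the square root of the pair potential. Put $R=(H_0+1)^{-1}$. For a normalized bosonic vector $F$, let $\Psi=(H+1)^{-1}F$. Then $\langle\Psi,(H+1)\Psi\rangle\le1$ and
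$$\langle F,\Psi\rangle=\min_\nu\mathcal F(\nu),\qquad\mathcal F(\nu)=\|\nu\|^2+\|R^{1/2}(F-B^\dagger\nu)\|^2,\tag{16}$$
with the minimum at $\nu=B\Psi$. This is a variational form of the resolvent formula used for point interactions [14]. We may take $\nu_{ij}$ symmetric in $i$ and $j$ and supported where these two particles interact. Sums over a relative momentum diverge only as $\ln\ell$, so $\|R^{1/2}B^\dagger\|\le X^C$.

*Step 1: the minimizer varies slowly.* We use the localization inequality
$$\langle w\psi,(H+1)w\psi\rangle\le\operatorname{Re}\langle w^2\psi,(H+1)\psi\rangle+C\sum_j\big\||\nabla_jw|\,\psi\big\|^2,\tag{17}$$
valid for any real function $w$ of the positions. On the lattice, $|\nabla_jw|$ means the largest difference quotient to a neighboring site.

Fix a pair $\{i,j\}\ne\{1,2\}$ and put $\sigma=|r_1-r_2|+|r_i-r_j|+\epsilon$. Choose one particle that belongs only to the first pair and one that belongs only to the second. Since $t\ge c|k|^2$, Hardy's inequality in their four coordinates gives $\sigma^{-2}\le C(H_0+1)$. On the lattice it is applied to $|\psi|$ on each coset of the period lattice.

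Following Agmon [15], we take $w=\sigma^{-s}$ in Eq. (17), with $\psi=\Psi$ and $0<s\le\frac12$. The first term on the right is at most $C\|\Psi/\sigma\|\le C$. The second is at most $Cs^2\|w\Psi/\sigma\|^2$, which can be absorbed into the left side for a small fixed $s$. Hence $\|wB_{12}\Psi\|\le C$, and so
$$\|\mathbf 1(\sigma\le r_0)\,B_{12}\Psi\|^2\le Cr_0^{2s}.\tag{18}$$

Now let a *block* be either the pair $\{1,2\}$ or one spectator. Let $\tau$ translate the block by a period $d$ of the model, with $|d|\le C/\kappa$. Then $\Psi'=(\tau-1)\Psi$ has norm at most $C/\kappa$.

Put $r_0=\kappa^{-1/2}$. Choose $0\le\eta\le1$ that vanishes when the block is within $r_0$ of another particle and equals one when all such distances exceed $2r_0$. We can arrange that $\sum_j|\nabla_j\eta|^2\le Cn^2\kappa$. Where $\eta\neq0$, the translation does not change the interaction, so $\eta(H+1)\Psi'=\eta(\tau-1)F$. Equation (17) gives
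$$\|\eta B_{12}\Psi'\|^2\le Cn^2/\kappa.$$
Where $\eta\ne1$, we apply Eq. (18) to at most $2n$ pairs $\{i,j\}$. Together these bounds give
$$\|(\tau-1)B_{12}\Psi\|^2\le Cn^2\kappa^{-s}.$$
Averaging over $d$ shows that the part of $B_{12}\Psi$ in which the block has crystal momentum above $\kappa$ has squared norm at most $Cn^2\kappa^{-s}$.

On the lattice we must also exclude higher bands. Let $Q_j$ project a spectator $j$ on the higher bands with $|k_j|\le\kappa$, and let $V_j$ be its interaction with all other particles. The operator $H-V_j$ commutes with $Q_j$, exceeds $c\epsilon^{-2}$ on its range, and dominates $B_{12}^\dagger B_{12}$. Moreover
$$Q_j\Psi=(H-V_j+1)^{-1}Q_j(F-V_j\Psi),\qquad\|Q_jB_{ij}^\dagger\|\le CX^{1/2}\kappa.$$
Therefore $\|B_{12}Q_j\Psi\|\le X^C\kappa\epsilon$.

Let $\Pi$ restrict all $n-1$ momenta of each $\nu_{ij}$ to at most $\kappa$, and its spectators to the lowest band. We have shown that
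$$\|(1-\Pi)B\Psi\|\le X^C(\kappa^{-s/2}+\kappa\epsilon).\tag{19}$$
Restricting the minimum in Eq. (16) to $\nu=\Pi\nu$ thus changes it by at most an error of this form.

*Step 2: evaluation for slowly varying $\nu$.* Let $\nu=\Pi\nu$ with $\|\nu\|\le1$. We split $R$ using $II^\dagger$ and $Q=1-II^\dagger$, both of which commute with $H_0$.

The low-energy part involves $O(\Lambda)$ relative momenta. At each of them, the periodic part of a Bloch wave differs from $f_m$ by $O(\epsilon\Lambda^{1/2})$. In the continuum, the same is true of the variation of a plane wave over the range of $v$. Up to errors $X^C\Lambda^2\epsilon$, we may therefore replace $I^\dagger B_{ij}^\dagger\nu_{ij}$ by $\delta_{ij}^\dagger b^\dagger\nu_{ij}$, and $I^\dagger H_0I$ by $T$.

In the high-energy part we may drop $F$, because $\|R^{1/2}QF\|\le C\Lambda^{-1/2}$. This leaves the terms $\langle B_{ij}^\dagger\nu_{ij},RQ\,B_{i'j'}^\dagger\nu_{i'j'}\rangle$.

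If the two pairs differ, momentum conservation forces every particle in the intermediate state to have momentum at most $2\kappa$. For $\Lambda\gg n\kappa^2$, such a state lies in the range of $Q$ only if it occupies a higher band, where $R\le C\epsilon^2$. These terms total at most $X^C\kappa^2\epsilon^2$.

If the two pairs coincide, the term is diagonal in the $n-1$ slow momenta. It is a sum over the relative momentum $k$, in which the states with both particles in the lowest band are restricted to $|k|\gtrsim\Lambda^{1/2}$. The higher bands at smaller $k$ contribute $O(X\Lambda\epsilon^2)$. For $|k|\gtrsim\Lambda^{1/2}$, the summand is $O(X|k|^{-2})$ and its gradient is $O(X|k|^{-3}+X\epsilon|k|^{-2})$. In the continuum, momenta beyond $\epsilon^{-2}$ contribute only $O(X\epsilon^2)$. We may thus set the slow momenta to zero and replace the sum by an integral, at a cost $X^C(\kappa^2\Lambda^{-1/2}+\Lambda\epsilon)$.

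Finally, we replace the sharp cutoff $2Dk^2>\Lambda$ by a shift $\Lambda$ of the energy denominator. The leading terms agree exactly, because
$$\int_0^\infty\Big[\frac{\mathbf 1(E>\Lambda)}{E}-\frac1{E+\Lambda}\Big]dE=0,$$
and the remainder is $O(X\Lambda\epsilon)$. The resulting operator is $G(\Lambda/\ell^2)$.

*Step 3: minimization.* Up to the errors listed, $\mathcal F(\nu)$ equals
$$\sum_{i<j}\langle\nu_{ij},(1+G)\nu_{ij}\rangle+\Big\|(T+1)^{-1/2}\Big(I^\dagger F-\sum_{i<j}\delta_{ij}^\dagger b^\dagger\nu_{ij}\Big)\Big\|^2 .$$
The minimizer of this expression also has $\|\nu\|\le1$. At fixed $\zeta_{ij}=b^\dagger\nu_{ij}$, Eq. (9) turns the first sum into $\sum\langle\zeta_{ij},g^{-1}\zeta_{ij}\rangle$. The minimum over $\zeta$ is then $\langle I^\dagger F,(H_{\rm eff}+1)^{-1}I^\dagger F\rangle$, by Eq. (16) for the effective model.

The total error is at most $X^C(\kappa^{-s/2}+\kappa^2\Lambda^{-1/2}+\Lambda^2\epsilon)$. It is below $1/X$ if $K_1$, $K_2$ and $K_3$ are chosen large, in that order. ∎

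We always apply this lemma with $X=\lambda^{100}$, $n\le\lambda^{13}$ and $g\le C/\lambda$, where $\lambda$ is large. A constant trial state gives $E_{\rm eff}\le\lambda^{26}$. Hence the $n$-particle ground-state energy satisfies
$$\ell^2E(n)=E_{\rm eff}(n;g)+O(\lambda^{-10}).\tag{20}$$

Equation (20) also covers hard cores, for which we use $U=X$. This choice only lowers $H$ and does not affect Eq. (10). Conversely, deleting the double occupancies from the ground state at $U=X$ removes a vector of squared norm at most $E/X$. In lattice units $\|H_0\|\le8n$, so the energy rises by at most a factor $1+C(n/X)^{1/2}$.

We also need an operator version. If $0\le Y\le\lambda^{30}$ commutes with $II^\dagger$, then
$$H_{\rm eff}\ge I^\dagger YI\quad\Longrightarrow\quad\ell^2H\ge Y-O(\lambda^{-10}).\tag{21}$$
To see this, note that Eq. (15) gives $(\ell^2H+1)^{-1}\le(Y+1)^{-1}+1/X$, and invert.

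## V. Ground-state energy

We call a matrix $g$ *admissible* if $c/\lambda\le g\le C/\lambda$, and we write
$$g_*=\min_{|\varphi|=1}\langle\varphi\otimes\varphi,g\,\varphi\otimes\varphi\rangle.$$
We first find the leading order of the effective energy, using the cell method of Ref. [8].

**Lemma 3.** *For admissible $g$ and fixed $|\theta|<\pi$, as $n,\lambda\to\infty$ with $n\le\lambda^{13}$,*
$$E_{\rm eff}(n;g)=nD|\theta|^2+\tfrac12n^2g_*\,[1+o(1)].\tag{22}$$

*Proof.* For the upper bound, put every particle in the lowest plane wave with the optimal $\varphi$.

For the lower bound, take the continuum model with $\ell=X^{K_3}$. Set $\mathsf c=g$ on symmetric pairs and $\mathsf c=1/\lambda$ on antisymmetric ones. Its coupling matrix is at most $g$, and $H_{\rm eff}$ is monotone in the coupling. By Eq. (20), it suffices to bound this model from below.

Rescale it to the unit torus. For $k\in2\pi\mathbb Z^2$ we have $|k+\theta|^2\ge|\theta|^2+(1-|\theta|/\pi)|k|^2$. We may therefore extract $nD|\theta|^2$ and keep a fixed fraction of the untwisted kinetic energy.

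Divide the torus into $j^2$ squares with Neumann conditions, and drop the interactions between squares. Choose $j$ so that $\bar n=n/j^2$ lies between $N_0$ and $4N_0$, with $N_0$ large but fixed.

Consider a square containing $M\le N_1$ particles, with $N_1$ also fixed. The two-dimensional Sobolev inequality bounds the interaction by
$$V\le\delta\,(H_0+j^2),\qquad\delta=O(\ln\ell/\lambda)=o(1).$$
Let $P_0$ project on spatially constant states and let $Q_0=1-P_0$. Then
$$V\ge(1-\delta^{1/2})P_0VP_0-\delta^{-1/2}Q_0VQ_0,$$
and the last term is absorbed by $H_0\ge cj^2Q_0$. The energy $e(M)$ of the square is thus at least $[1-o(1)]j^2$ times the lowest eigenvalue of $\sum_{i<i'}g_{ii'}$ on $\mathrm{Sym}^M\mathbb C^q$.

By the finite de Finetti theorem [16], the two-body density matrix of such a state is within $O(q/M)$ in trace norm of a mixture of states $\varphi\otimes\varphi$. Hence $e(M)\ge\frac12j^2g_*(M^2-CM)$.

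For $M>N_1$ we split the particles into groups and drop the interactions between groups. Each group is still bosonic, so $e(M)\ge\lfloor M/N_1\rfloor\,e(N_1)$. With $N_1=16N_0+C$, the two cases combine to
$$e(M)\ge j^2g_*\big(\bar nM-\tfrac12\bar n^2-CM\big)\quad\text{for all }M.$$
Summing over the squares gives $n^2g_*(\frac12-C/N_0)$, and $N_0$ is arbitrary. ∎

From here until Sec. VII we set $\theta=0$. To reach the thermodynamic limit, we use tori with $m:=\ell^2\mu$ of order $\lambda^{10}$. For later use we allow the lattice Hamiltonian to contain the additional term
$$Z=-\frac{D}{2|d|^2}\sum_j\big[2-(\tau_d+\tau_{-d})P\big]_j,\tag{23}$$
where $\tau_d$ translates by $d\in q\mathbb Z^2$ and $\xi\le|d|\le\lambda\xi$. Let $\ell^2\Omega^\square(\mu)$ be the lowest value of $H-\mu N$ among states confined to a square of side $\ell(1-\lambda^{-2})$.

**Lemma 4.** *Let $\mu'=\mu(1-C\lambda^{-8})$. For both models, and on the lattice also with $Z$ added,*
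$$\max\{\Omega_\ell(\mu),\Omega(\mu)\}\le\Omega^\square(\mu)\le(1-C\lambda^{-2})\min\{\Omega_\ell(\mu'),\Omega(\mu')\}.$$

*Proof.* A confined state can be placed on the torus or repeated periodically. This gives the first inequality.

For the second, choose $0\le\chi\le1$ supported in the square, with $\|\chi\|^2\ge(1-C\lambda^{-2})\ell^2$ and $\|\nabla\chi\|^2\le C\lambda^2$. Take any state on a torus of side $L\ge\ell$. Apply the isometry $\psi\mapsto\chi\psi\oplus(1-\chi^2)^{1/2}\psi$ to each particle and trace out the second summand [17]. The new state is confined and respects hard cores. Its reduced density matrices are the old ones multiplied by $\chi$ in each variable.

Now sum over all translates of $\chi$, which are gauge equivalent. The particle number is multiplied by $\|\chi\|^2$, and the interaction by at most $\|\chi\|^2$. Hopping over a distance $d$ is multiplied by $\|\chi\|^2[1-O(|d|^2\lambda^2/\ell^2)]$. The continuum kinetic energy acquires the usual term $D\|\nabla\chi\|^2N$. Thus
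$$\ell^2\Omega^\square(\mu)\le\|\chi\|^2\,\Omega_L(\mu-C\lambda^2/\ell^2).$$
We take $L=\ell$ or $L\to\infty$, and use $\Omega_L\le0$. ∎

We shall have $\ln\ell$ of order $\lambda$, so Eq. (10) makes $g$ admissible. Put $n_1=\lceil\lambda^{12}\rceil$. Equations (20) and (22) give $\ell^2E(n_1)\ge c\lambda^{23}$. Splitting into groups as above, we get $\ell^2E(n)\ge c\lambda^{11}n$ for all $n\ge n_1$. This exceeds $\ell^2(\mu N-Z)\le C\lambda^{10}n$. Only $n<n_1$ can therefore occur in a ground state of the torus or of the square. In the absence of $Z$,
$$\ell^4\Omega_\ell(\mu)=\mathcal W(m;g)+o(1),\qquad\mathcal W(m;g):=\min_{n\le n_1}\big[E_{\rm eff}(n;g)-mn\big].\tag{24}$$
The confined ground state has $H\le\mu n_1<h_c$, so it lies in the spin-$S$ sector. Our upper bounds for the layered model thus apply to Eq. (4). The lower bounds apply automatically.

We now use Theorem 1.1 of Fournais *et al.* [9]. Consider one species with kinetic energy $-\Delta$ and a nonnegative, radial, compactly supported potential of scattering length $a_0$. Its energy density at density $\rho\to0$ is
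$$e(\rho)=4\pi\rho^2\delta_0\Big[1+\big(2\gamma+\tfrac12+\ln\pi\big)\delta_0+o(\delta_0)\Big],\qquad\delta_0^{-1}=\ln\frac{|\ln\rho a_0^2|}{\rho a_0^2}.$$
Restoring $D$ and minimizing the convex function $e(\rho)-\mu\rho$ gives Eq. (1) with $a=a_0$ for the continuum model with $\mathsf c=1$. The number of components is irrelevant there, because the lowest spatial wave function is positive and hence symmetric.

Given an admissible *number* $g$, choose the side $\ell$ of the continuum torus so that $g(\Lambda/\ell^2)=g$. This is possible by continuity and Eq. (10), and $\ln\ell$ is then of order $\lambda$. Take $\mu=m/\ell^2$. Lemma 4 and Eqs. (10) and (24) yield
$$\mathcal W(m;g)=-\frac{m^2}{2}\left[\frac1g+\frac{\ln(\Lambda/m)-\frac12}{8\pi D}+o(1)\right].\tag{25}$$
This holds for one or $q$ components, uniformly for admissible numbers $g$ and for $m$ of order $\lambda^{10}$.

We return to the lattice, with $\lambda=\ln(1/\mu)$ and $\ell$ the multiple of $q$ nearest to $\lambda^5\mu^{-1/2}$. Now $g$ is a matrix. Inverting Eq. (10) gives
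$$\|g-g_*\|=O(\lambda^{-2}),\qquad\frac{8\pi D}{g_*}=\ln\frac{8De^{-2\gamma}\ell^2}{\Lambda a^2}+o(1).\tag{26}$$
Restricting all particles to the optimal valley state $\varphi$ shows that $\mathcal W(m;g)$ is at most the right side of Eq. (25) evaluated at $g_*$.

For the opposite bound, put $\eta=C/\lambda$ and $g'=g_*+(g-g_*)/\eta$. If $C$ is large, then $g'$ is admissible, and $g'_*=g_*$. Since Eq. (14) is affine in the coupling,
$$H_{\rm eff}(g)=(1-\eta)H_{\rm eff}(g_*)+\eta H_{\rm eff}(g').$$
The second term has a small weight, so its leading order suffices. Lemma 3 and Eq. (25) give
$$\mathcal W(m;g')\ge-\frac{m^2}{2g_*}-o(m^2\lambda)=\mathcal W(m;g_*)-o(m^2\lambda).$$
Consequently $\mathcal W(m;g)\ge\mathcal W(m;g_*)-o(m^2)$, which matches the upper bound.

When Eq. (26) is inserted in Eq. (25), the cutoff $\Lambda$ cancels. Equation (24) and Lemma 4 then prove Eq. (1).

By concavity of $\Omega$, the hole density is
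$$\rho=\frac{\mu\lambda}{8\pi D}\,[1+o(1)].\tag{27}$$
The onset at $h_c$ is therefore continuous, and its leading form is the same for all $S$. At $\alpha=\frac12$, Eqs. (12) and (13) make the energy fully explicit:
$$\Omega(\mu)=-\frac{\mu^2}{8\sqrt2\,\pi}\left[\ln\frac{8\sqrt2}{\mu}+2\pi S-\frac{\pi+1}{2}+o(1)\right].\tag{28}$$
The term proportional to $S$ is the classical energy of the chequerboard state near $h_c$. At any fixed $S$, the logarithm eventually dominates it.

## VI. Density matrix

For $d\in q\mathbb Z^2$ we define
$$\mathcal C(d)=\frac{1}{2S\langle N\rangle}\operatorname{Re}\sum_r\langle S^-_{r+d}S^+_r\rangle,$$
with the obvious analog for the Bose–Hubbard model. The expectation of Eq. (23) is then
$$\langle Z\rangle=-D|d|^{-2}\langle N\rangle\,[1-\mathcal C(d)].$$
We bound it by showing that $Z$ changes the energy very little.

The operator $Z$ commutes with $II^\dagger$. The inequality $2-2\cos x\le x^2$ gives $-\ell^2I^\dagger ZI\le T/2$. Let $g_-$ be the lowest eigenvalue of $g$, so that $1/g_-=1/g_*+O(1)$. Then
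$$H_{\rm eff}(g)\ge\tfrac12T+\tfrac12H_{\rm eff}(2g_-)\ge\tfrac12E_{\rm eff}(n;2g_-)-\ell^2I^\dagger ZI.$$
Equation (21) transfers this inequality to the lattice. With $Z$ included, Eq. (25) therefore gives
$$\ell^4\Omega^Z_\ell(\mu)\ge\tfrac12\mathcal W(2m;2g_-)-o(1)\ge-\frac{m^2}{2g_*}-Cm^2\ln\lambda,$$
where we used $\ln(\Lambda/m)=O(\ln\lambda)$. By Lemma 4,
$$\Omega^Z(\mu)\ge\Omega(\mu)-C\mu^2\ln\lambda.$$

Now use any ground state of $H-\mu N$ as a trial state for $H-\mu N+Z$. For large $L$ this gives $-\langle Z\rangle\le CL^2\mu^2\ln\lambda$. Dividing by $\langle N\rangle\ge cL^2\mu\lambda$ proves Eq. (2).

The result can be restated in momentum space. Averaging Eq. (2) over $\xi\le|d|\le C\xi$ bounds the fraction of holes with crystal momentum above $1/\xi$. The fraction in higher bands is $O(\mu)$, since $\langle H\rangle\le\mu\langle N\rangle$. Thus
$$\frac{\text{holes outside the lowest band or with }|k|>1/\xi}{\text{all holes}}\le C\,\frac{\ln\lambda}{\lambda}\longrightarrow0.\tag{29}$$

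In spin-wave theory a finite share of the depleted holes lies at such momenta. The nonzero limiting depletion found in Ref. [1] therefore comes from expanding in $1/S$ before taking $h\to h_c$. At fixed $S$ the fraction (29) vanishes for every rational flux, including $\alpha=1/4$. Equations (2) and (27) also show that coherence is almost perfect across regions containing $o(\lambda^2/\ln\lambda)$ holes, a number that can be made arbitrarily large.

## VII. Superfluid density

We impose the twisted boundary conditions $\psi(r+Le_j)=e^{i\theta_j}\psi(r)$ on a torus with $n$ holes. The twist only shifts the allowed momenta, and it was included in Lemmas 2 and 3.

Take $\ell=L$ and $\lambda=\ln L^2$. The ground-state energy is far below $h_c$, so the ground state lies in the spin-$S$ sector. Equations (20) and (22) give
$$L^2[E(\theta)-E(0)]=nD|\theta|^2+o(n^2/\lambda).$$
For $n=O(\lambda)$ this is Eq. (3). Since $L^2/\xi^2\simeq8\pi n/\lambda$, the torus may span any fixed number of healing lengths.

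Reference [1] normalizes the superfluid density by the condensate number of the spin model, which near saturation is $2S$ times the number of holes. In that normalization, Eqs. (3) and (6) give
$$f_s\to D=q^2/\mathcal P'(h_c).$$
For $\alpha=0$, $\frac12$, $\frac13$ and $\frac14$, the polynomial $\mathcal P$ is $E$, $E^2-4$, $E^3-6E$ and $E^4-8E^2+4$. The limits of $f_s$ are, respectively,
$$1,\qquad\frac1{\sqrt2},\qquad\frac{3(\sqrt3-1)}4,\qquad\frac{\sqrt2}4 .$$
They do not depend on $S$. The second agrees with the value of about 70% reported in Ref. [1]. In this limit, frustration reduces the superfluid fraction only through the band mass.

## VIII. Conclusion

We have determined the ground-state energy of frustrated lattice bosons near the Mott insulator through Lee–Huang–Yang order, for every spin and every rational flux. The on-site repulsion acts on all symmetric pairs of valleys, so they share one coupling at leading order. Their differences appear in the constant term of Eq. (1), through the vortex pattern that minimizes Eq. (11). The depletion on the scale of the healing length vanishes at saturation. This excludes, close to $h_c$, any state whose coherence decays over a bounded number of healing lengths.

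Several questions remain open. We have not proved off-diagonal order at infinite distance, or long-range order of the vortex pattern. The stiffness (3) is established only on tori of the size stated. The bound (29) exceeds the value expected from Schick's theory [3] by a factor $\ln\lambda$. Finally, our estimates are not uniform in $q$ or $S$. They do not exclude quantum Hall states at higher hole density or at nearby fluxes.
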